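\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\def\mg{\mathfrak{g}}
\def\mm{\mathfrak{m}}
\def\mh{\mathfrak{h}}
\def\sl{\mathfrak{sl}}
\def\sp{\mathfrak{sp}}
\def\p{\partial}
\def\e{\epsilon}
\def\ba{\mathbf{a}}
\def\bd{\mathbf{d}}
\def\bk{\mathbf{k}}
\def\bm{\mathbf{m}}
\def\bz{\mathbf{z}}

\title[Weight zero subalgebra and minimal $W$-algebra]
{Weight zero subalgebra and minimal nilpotent finite $W$-algebra of $\mathfrak{sp}_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

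\begin{document}

\begin{abstract}
Let $U_S$ be obtained from $U(\sp_{2n})$ by inverting
$X_{2\e_1}$, $X_{\e_1-\e_2},\dots,X_{\e_1-\e_n}$. Liu and Li proved that $U_S$ is
the tensor product of a localized Weyl algebra and the minimal nilpotent finite
$W$-algebra $W(\sp_{2n},e)$. We give a short proof, based on the observation that
the generalized Gelfand--Graev module is the weight zero subalgebra of $U_S$.
We also derive their equivalence between cuspidal $\sp_{2n}$-modules and
finite-dimensional $W(\sp_{2n},e)$-modules, for every possible support, without
translation functors or classification results.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Finite $W$-algebra, localization, centralizer, cuspidal module
\vspace{2mm}

\noindent{\bf Math. Subj. Class.} 2020: 17B10, 17B20, 17B35

\section{Introduction}

Finite $W$-algebras grew out of Kostant's work on Whittaker vectors \cite{K}.
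Premet \cite{Pr1} defined the algebra $W(\mg,e)$ for every nilpotent element $e$
of a complex simple Lie algebra $\mg$, by means of the endomorphisms of a
generalized Gelfand--Graev module. Losev \cite{Lo} showed that, after suitable
completions, $U(\mg)$ is the tensor product of $W(\mg,e)$ and a Weyl algebra.
For minimal $e$, localizations can take the place of completions, see
\cite{Pr2,Pe}, and see \cite{LY} for type $A$.

This paper is about the decomposition in type $C$ found by G.~Liu and M.~Li
\cite{LM}. Let $n\geq2$, and let $U_S$ be the localization of $U(\sp_{2n})$ at the
root vectors $X_{2\e_1},X_{\e_1-\e_2},\dots,X_{\e_1-\e_n}$. Let $B\subset U_S$ be
the subalgebra generated by these vectors, their inverses and the Cartan
subalgebra. Write $D_n^\p$ for the $n$-th Weyl algebra with $\p_1,\dots,\p_n$
inverted. Our aim is a simple proof of the following theorem.

\begin{theorem}[\cite{LM}]\label{main}
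The centralizer $C_{U_S}(B)$ is isomorphic to $W(\sp_{2n},e)$, and
$U_S\cong D_n^\p\otimes W(\sp_{2n},e)$ as algebras.
\end{theorem}

We know of two earlier proofs. The one in \cite{LM} writes down seven families of
elements of $U_S$, checks for each that it centralizes $B$, and solves for the root
vectors. Recently Liu \cite{Liu} obtained a decomposition for every simple $\mg$ in
which only a long root vector $f$ is inverted. Theorem \ref{main} follows from it by
localizing further. His proof establishes the local nilpotence of $\ad(f^{-1}w)$ for
certain root vectors $w$, splits off Weyl pairs one at a time by a lemma of Bavula
\cite{B}, corrects a Cartan element so that it commutes with these pairs, and splits
once more. Both proofs then use the decomposition to compute the Whittaker vectors of
the Gelfand--Graev module.

We work instead with the weight zero subalgebra $R$ of $U_S$, on which $\Z^n$ acts
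through conjugation by the inverted root vectors. The main observation is that $R$
\emph{is} the Gelfand--Graev module, and that its Whittaker vectors are the fixed
points of $\Z^n$. These fixed points form $C_{U_S}(B)$ by definition, so the first
assertion needs neither a decomposition nor a computation. Moreover, the Cartan
subalgebra is central in $R$. For this reason one substitution in a polynomial shows
that $R$ is a polynomial ring over $C_{U_S}(B)$, which gives the second assertion.
The whole argument is in Section \ref{sec3}. Beyond textbook facts, it quotes only the
existence of $U_S$. It does not reprove the more general theorem of \cite{Liu}.

Several ingredients are borrowed. The algebra $B$, its identification with
$D_n^\p$, and the twist in Subsection \ref{twist} come from \cite{LM}. The polynomial
interpolation of conjugations is the device behind Mathieu's twisted localization
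\cite[Section 4]{M}. Proposition \ref{poly} is an instance of the classical slice
(or Taylor) lemma, see \cite[Section 4.7]{D} for derivations and \cite[Section 3]{B}
for automorphisms. We prove it in full.

In Section \ref{sec4}, which is not needed for Theorem \ref{main}, we also simplify
the application to cuspidal modules given in \cite{LM}, see Theorem \ref{cusp}.

\section{Preliminaries on $\sp_{2n}$ and $W(\sp_{2n},e)$}

In this section, we fix the notation and recall the definitions.

\subsection{Lie algebra $\sp_{2n}$ and the localization $U_S$}

In terms of matrix units, $\sp_{2n}$ is spanned by the elements
$h_i=e_{ii}-e_{n+i,n+i}$, which form a basis of a Cartan subalgebra $\mh_n$, and
the root vectors
\begin{gather*}
X_{\e_i-\e_j}=e_{ij}-e_{n+j,n+i}\quad (i\neq j),\\
X_{\e_i+\e_j}=e_{i,n+j}+e_{j,n+i},\qquad X_{-\e_i-\e_j}=e_{n+j,i}+e_{n+i,j}.
\end{gather*}
Here $1\leq i,j\leq n$ and $\e_i(h_j)=\delta_{ij}$. Put
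$$x_1=X_{2\e_1},\quad d_1=\tfrac12(h_1+\dots+h_n),\qquad
x_i=X_{\e_1-\e_i},\quad d_i=-h_i\quad(2\leq i\leq n).$$
The $d_i$ form a basis of $\mh_n$, and we read off from the roots that
\begin{equation}\label{rel}
[x_i,x_j]=0,\qquad [d_i,x_j]=\delta_{ij}x_j,\qquad
\alpha(d_i)\in\Z\ \text{ for every root }\alpha .
\end{equation}

Let $U=U(\sp_{2n})$, and let $S$ be the set of monomials in $x_1,\dots,x_n$.
A multiplicative set generated by commuting, locally $\ad$-nilpotent elements is an
Ore set \cite[Lemma 4.2]{M}. Hence the localization $U_S\supset U$ exists. Each
$\ad x_i$ remains locally nilpotent on $U_S$, because
$[x_i,us^{-1}]=[x_i,u]s^{-1}$ for $u\in U$ and $s\in S$.

The algebra $B$ is generated by all $d_i$ and $x_i^{\pm1}$. The algebra $D_n^\p$
has generators $t_i,\p_i^{\pm1}$ and relations $[t_i,t_j]=[\p_i,\p_j]=0$,
$[\p_i,t_j]=\delta_{ij}$. We use multi-index notation, such as
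$x^\bm=x_1^{m_1}\cdots x_n^{m_n}$ for $\bm\in\Z^n$.

\subsection{Finite $W$-algebra and the twisted Gelfand--Graev module}\label{twist}

The minimal nilpotent element $e=e_{n+1,1}$ gives the character
$x_i\mapsto\frac12\mathrm{tr}(x_ie)=\delta_{i1}$ of $\mm_n=\bigoplus_i\C x_i$.
The module induced from it is the generalized Gelfand--Graev module $U/J_e$, where
$J_e=U(x_1-1)+\sum_{i\geq2}Ux_i$. By definition,
$$W(\sp_{2n},e)=\End_U(U/J_e)^{\mathrm{op}}.$$

Set $J=\sum_{i=1}^nU(x_i-1)$ and $Q=U/J$. The nilpotent element
$X=\sum_{j\geq2}X_{\e_1+\e_j}$ satisfies $[x_1,X]=0$, and $[x_i,X]=x_1$ for
$i\geq2$. So the automorphism $\sigma=\exp(-\ad X)$ of $U$ fixes $x_1$ and sends
$x_i$ to $x_i+x_1$ for $i\geq 2$. Thus $\sigma(J)=J_e$, and $Q$ is isomorphic to the
twist of $U/J_e$ by $\sigma$. A twist does not change endomorphisms, so
\begin{equation}\label{WQ}
W(\sp_{2n},e)\cong\End_U(Q)^{\mathrm{op}}.
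\end{equation}

\section{Weight zero realization of the finite $W$-algebra $W(\sp_{2n},e)$}\label{sec3}

In this section, we prove Theorem \ref{main}. We abbreviate $C=C_{U_S}(B)$.

\subsection{Centralizer of $\mh_n$}

Let $R=\{u\in U_S\mid[\mh_n,u]=0\}$. By \eqref{rel}, the joint eigenspaces of
$\ad d_1,\dots,\ad d_n$ form a $\Z^n$-grading of $U_S$. Its degree zero part is $R$,
and $x^\bm$ is a unit of degree $\bm$. Therefore
\begin{equation}\label{grading}
U_S=\bigoplus_{\bm\in\Z^n}Rx^\bm,\qquad Rx^\bm=x^\bm R.
\end{equation}
Define commuting automorphisms of $R$ by $\tau_i(r)=x_irx_i^{-1}$. Then
$$C=\{r\in R\mid\tau_1(r)=\dots=\tau_n(r)=r\}.$$
The $d_i$ are central in $R$, and $\tau^\bm(d_i)=d_i-m_i$. Write
$\bd=(d_1,\dots,d_n)$, and let $\bz=(z_1,\dots,z_n)$ be central indeterminates.

\begin{proposition}\label{poly}
The homomorphism $\ev\colon C[\bz]\to R$, $F(\bz)\mapsto F(\bd)$, is an isomorphism.
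\end{proposition}

\begin{proof}
Each $\tau_i-1$ is locally nilpotent, since
$(\tau_i-1)^k(r)=(\ad x_i)^k(r)\,x_i^{-k}$. So for $r\in R$ we have a polynomial
$$P_r(\bz)=\sum_{\bk\in\Z_{\geq0}^n}\binom{\bz}{\bk}(\tau-1)^\bk(r)\in R[\bz],$$
and the binomial series gives $P_r(\bm)=\tau^\bm(r)$ for all $\bm\in\Z^n$.
Polynomials are determined by their values on $\Z^n$. Hence $r\mapsto P_r$ is an
algebra homomorphism, and $\tau^\bm(P_r(\bz))=P_r(\bz+\bm)$, where $\tau^\bm$ acts
on the coefficients.

Define
$$\Psi\colon R\to R[\bz],\qquad \Psi(r)=P_r(\bd-\bz).$$
This is a homomorphism, as the $d_i-z_i$ are central. Its image lies in $C[\bz]$,
because
$$\tau^\bm(\Psi(r))=P_r\big((\bd-\bm)-\bz+\bm\big)=\Psi(r).$$
We have $\ev\Psi(r)=P_r(0)=r$. Also $\Psi(c)=c$ for $c\in C$, and
$\Psi(d_i)=d_i-(d_i-z_i)=z_i$. So $\Psi$ is the inverse of $\ev$.
\end{proof}

\subsection{Isomorphism between $W(\sp_{2n},e)$ and $C$}

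The next result does not depend on Proposition \ref{poly}.

\begin{proposition}\label{WC}
The algebras $C$ and $W(\sp_{2n},e)$ are isomorphic.
\end{proposition}

\begin{proof}
Let $v=1+J\in Q$. From $(x_i-1)uv=[x_i,u]v$ for $u\in U$, we see that $x_i-1$ is
locally nilpotent on $Q$. So each $x_i$ acts bijectively, and
$$Q=U_S\otimes_UQ=U_S\Big/\sum_{i=1}^nU_S(x_i-1).$$
By \eqref{grading}, $U_S=R\otimes\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ as a right module
over the second factor. Hence the map $R\to Q$, $r\mapsto rv$, is bijective.
Moreover
$$x_i\,rv=\tau_i(r)\,x_iv=\tau_i(r)v.$$
Thus the vectors of $Q$ fixed by all $x_i$ are exactly the $cv$ with $c\in C$.

By the definition of $Q$, its endomorphisms correspond to these fixed vectors through
$\eta\mapsto\eta(v)$. We get a linear bijection $C\to\End_U(Q)$, $c\mapsto\eta_c$,
with $\eta_c(v)=cv$. Each $\eta_c$ commutes with the $x_i^{-1}$, so it is
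$U_S$-linear, and $\eta_{c'}\eta_c(v)=\eta_{c'}(cv)=cc'v$. Therefore
$C\cong\End_U(Q)^{\mathrm{op}}$, and \eqref{WQ} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{rel}, the assignment $\p_i\mapsto x_i$, $t_i\mapsto-d_ix_i^{-1}$ defines a
homomorphism $D_n^\p\to B$. As $C$ commutes with $B$, multiplication gives an algebra
homomorphism $\gamma\colon D_n^\p\otimes C\to U_S$.

Put $\xi_i=-t_i\p_i$. Since $t_i=-\xi_i\p_i^{-1}$ and
$\p^\bm\xi_i=(\xi_i-m_i)\p^\bm$, the monomials $\xi^\bk\p^\bm$ with
$\bk\in\Z_{\geq0}^n$ and $\bm\in\Z^n$ span $D_n^\p$. Their images $d^\bk x^\bm$ form
a basis of $U_S$ as a left $C$-module, by \eqref{grading} and Proposition \ref{poly}.
So $\gamma$ is bijective. Now apply Proposition \ref{WC}.
\end{proof}

\begin{remark}
Setting $\bz=0$ in $\Psi$ gives a surjective homomorphism $R\to C$,
$r\mapsto P_r(\bd)$, with kernel $\mh_nR$. Thus $W(\sp_{2n},e)\cong R/\mh_nR$, and
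explicit elements of $C$ can be produced when they are wanted. For example, if
$k\geq2$ and $r=X_{\e_1+\e_k}x_kx_1^{-1}$, then $P_r(\bz)=r+z_k$. So $P_r(\bd)=r-h_k$,
which is the generator $A_{\e_k+\e_1}$ of \cite{LM}.
\end{remark}

\begin{remark}
The arguments of this section used only \eqref{rel}, \eqref{WQ} and the local
nilpotence of the $\ad x_i$. They apply unchanged to $\sl_{n+1}$, with rows and columns
indexed by $0,\dots,n$, if we take $x_i=e_{0i}$ and
$d_i=\frac1{n+1}\sum_je_{jj}-e_{ii}$. This gives the decomposition in \cite{LY}.
\end{remark}

\section{Equivalence between cuspidal $\sp_{2n}$-modules and finite-dimensional
$W(\sp_{2n},e)$-modules}\label{sec4}

In this section, we write $W=W(\sp_{2n},e)$ and identify it with $C$. In particular,
$W$ contains the center $Z$ of $U$. The category of finite-dimensional $W$-modules is
denoted by $W$-fmod.

\subsection{Weight modules over $U_S$}

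We identify $\mu\in\mh_n^*$ with $(\mu(h_1),\dots,\mu(h_n))\in\C^n$, and denote the
root lattice by $\Lambda$. By \eqref{rel}, the weights of $x_1,\dots,x_n$ form a basis
of $\Lambda$. Fix $\ba\in\C^n$, and consider weight modules of the form
\begin{equation}\label{weight}
M=\bigoplus_{\mu\in\ba+\Lambda}M_\mu,\qquad\dim M_\mu<\infty.
\end{equation}
Let $\mathcal B_\ba$ be the category of those on which $x_1,\dots,x_n$ act
bijectively. Let $\mathcal C_\ba$ be the category of those which are \emph{cuspidal},
meaning that all root vectors act injectively. In a cuspidal module the injectivity of
$X_{\pm\alpha}$ forces $\dim M_\mu=\dim M_{\mu+\alpha}$, so all root vectors act
bijectively. Hence $\mathcal C_\ba\subseteq\mathcal B_\ba$. The functors in the next
lemma are those of \cite{LM}.

\begin{lemma}\label{BW}
The functor $M\mapsto M_\ba$ is an equivalence from $\mathcal B_\ba$ to
$W$-$\mathrm{fmod}$. Moreover, $M$ has generalized central character
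$\chi\colon Z\to\C$ if and only if $M_\ba$ does.
\end{lemma}

\begin{proof}
By Proposition \ref{poly}, a $W$-module $V$ is the same thing as an $R$-module on
which $\mh_n$ acts by $\ba$. If $\dim V<\infty$, then by \eqref{grading} the module
$U_S\otimes_RV=\bigoplus_\bm x^\bm\otimes V$ lies in $\mathcal B_\ba$, and its
$\ba$-weight space is $V$. Conversely, any $M\in\mathcal B_\ba$ is a $U_S$-module with
$M=\bigoplus_\bm x^\bm M_\ba$, so the natural map $U_S\otimes_RM_\ba\to M$ is
bijective. The last claim holds because $Z$ commutes with every $x^\bm$.
\end{proof}

\subsection{The equivalence between $W$-fmod and $\mathcal C_\ba$}

It remains to decide when $\mathcal B_\ba=\mathcal C_\ba$. For this we use the
well-known splitting of an action of $\sp_{2n-2}$ into an oscillator part and a part
which commutes with a Heisenberg algebra, see for instance \cite{LZ}.

Let $I=\{\pm1,\dots,\pm n\}$. For $1\leq i,j\leq n$, put
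$$Y_{ij}=X_{\e_i+\e_j},\quad Y_{-i,-j}=-X_{-\e_i-\e_j},\quad
Y_{i,-j}=Y_{-j,i}=e_{ij}-e_{n+j,n+i}.$$
Then $Y_{i,-i}=h_i$. If $p,q\in I$ and $p+q\neq0$, then $Y_{pq}$ is a root vector of
weight $\e_p+\e_q$, where $\e_{-i}=-\e_i$. Let $\omega_{-i,i}=1=-\omega_{i,-i}$ for
$i>0$, and $\omega_{pq}=0$ if $p+q\neq0$. The bracket of $\sp_{2n}$ takes the standard
form
\begin{equation}\label{bracket}
[Y_{pq},Y_{rs}]=\omega_{qr}Y_{ps}+\omega_{pr}Y_{qs}+\omega_{qs}Y_{pr}+\omega_{ps}Y_{qr}.
\end{equation}

\begin{lemma}\label{osc}
Let $M\neq0$ be as in \eqref{weight}, let $l\in I$, and put
$K=\{1,\dots,n\}\setminus\{|l|\}$. Suppose that $Y_{ll}$ is bijective on $M$, and that
for each $k\in K$ at least one of $Y_{lk},Y_{l,-k}$ is bijective on $M$.
\begin{enumerate}
\item[(a)] For $k\in K$, both $Y_{lk}$ and $Y_{l,-k}$ are bijective if and only if
$a_k\notin\frac12+\Z$.
\item[(b)] If $a_k\notin\frac12+\Z$ for all $k\in K$, then every root vector $Y_{pq}$
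with $p,q\neq-l$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute in $\End_\C(M)$, with $p,q,r,s\in I\setminus\{\pm l\}$. Put $y=Y_{ll}$ and
$y_p=Y_{lp}$. By \eqref{bracket}, $y$ commutes with all $y_p$ and $Y_{pq}$, and
$$[y_p,y_q]=\omega_{pq}y,\qquad [Y_{pq},y_r]=\omega_{qr}y_p+\omega_{pr}y_q.$$
Define
$$E_{pq}=\tfrac12(y_py_q+y_qy_p)y^{-1},\qquad N_{pq}=Y_{pq}-E_{pq}.$$
Then $[E_{pq},y_r]=[Y_{pq},y_r]$. So $N_{pq}$ commutes with $y$ and all $y_r$, and
hence with all $E_{rs}$. It follows that
$[N_{pq},N_{rs}]=[Y_{pq},Y_{rs}]-[Y_{pq},E_{rs}]$. By the Leibniz rule,
$[Y_{pq},E_{rs}]$ is the right side of \eqref{bracket} with $E$ in place of $Y$.
Therefore the $N_{pq}$ also satisfy the relations \eqref{bracket}.

For $k\in K$, the operator $H_k=N_{k,-k}$ preserves every $M_\mu$. The bijective
operators among $y$ and the $y_p$ commute with $H_k$, and their weights generate
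$\Lambda$. So all $M_\mu$ with $\mu\in\ba+\Lambda$ are nonzero, and $H_k$ has the same
characteristic polynomial on each of them. Thus $M$ is a finite sum of generalized
eigenspaces of $H_k$. If $p+q\neq0$, then $N_{pq}$ shifts the eigenvalues of $H_{|p|}$
by a fixed nonzero integer, so $N_{pq}$ is nilpotent. Now
$\frac12N_{kk},H_k,-\frac12N_{-k,-k}$ satisfy the relations of an $\sl_2$-triple, and
the two outer operators are nilpotent. By $\sl_2$-theory, the eigenvalues of $H_k$ are
integers.

(a) We have
$$y_ky_{-k}y^{-1}=E_{k,-k}-\tfrac12=h_k-\tfrac12-H_k.$$
This operator preserves the finite-dimensional spaces $M_\mu$, and $\mu_k$ takes every
value in $a_k+\Z$. So its set of eigenvalues on $M$ is $a_k-\frac12+\Z$, and it is
bijective exactly when $a_k\notin\frac12+\Z$. Since one of $y_k,y_{-k}$ is bijective,
(a) follows.

(b) By (a), all $y_p$ are bijective. If $p+q\neq0$, then $Y_{pq}$ is the sum of the
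bijective operator $E_{pq}=y_py_qy^{-1}$ and the nilpotent operator $N_{pq}$, and these
commute. Hence $Y_{pq}$ is bijective.
\end{proof}

\begin{theorem}\label{cusp}
If $a_i\notin\frac12+\Z$ for all $i$, then $M\mapsto M_\ba$ is an equivalence from
$\mathcal C_\ba$ to $W$-$\mathrm{fmod}$. For each $\chi\colon Z\to\C$, it restricts to
an equivalence between the subcategories with generalized central character $\chi$.
For all other $\ba$, the category $\mathcal C_\ba$ is zero.
\end{theorem}

\begin{proof}
Suppose that no $a_i$ lies in $\frac12+\Z$, and let $0\neq M\in\mathcal B_\ba$. Since
$Y_{11}=x_1$ and $Y_{1,-k}=x_k$ for $k\geq2$, Lemma \ref{osc} applies with $l=1$. So
the root vectors $Y_{pq}$ with $p,q\neq-1$ are bijective. The lemma therefore applies
with $l=2$ and with $l=-2$ as well. These two cases cover all root vectors, because
$Y_{2,-2}=h_2$ is not one. Thus $\mathcal B_\ba=\mathcal C_\ba$, and Lemma \ref{BW}
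gives the equivalences.

Conversely, if $0\neq M\in\mathcal C_\ba$, then Lemma \ref{osc}(a) with $l=1$ and
$l=2$ shows that no $a_i$ lies in $\frac12+\Z$.
\end{proof}

\begin{remark}
Theorem \ref{cusp} contains the equivalence of \cite[Section 4]{LM}, which provides
a suitable $\ba$ for each $\chi$. The proof there passes to one central character by
translation functors, and uses the classification of the simple $W$-modules in that
block. The condition on the support is also known from Mathieu's classification
\cite{M}, which we have not used.
\end{remark}

\end{document}
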